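\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ee}{\varepsilon}
\newcommand{\II}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Control measures and quotients of subspaces of $V_2^0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Apatsidis, Argyros and Kanellopoulos characterized the subspaces of the James function space $V_2^0$ which contain $c_0$ or the stopping time space $S^2$. We show that an arbitrary quotient $Y$ of a subspace of $V_2^0$ contains $c_0$ exactly when $Y^{**}/Y$ is not reflexive, and contains $S^2$ exactly when it has no control measure. In the latter case $Y$ contains almost isometric, almost $1$-complemented copies of $S^2$. We also give a negative answer to both parts of their problem on subspaces with non-separable dual.
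\end{abstract}

\maketitle

\section{Introduction.}

The James tree space $JT$ \cite{J3} and the function space $JF$ of J. Lindenstrauss and C. Stegall \cite{LS} were the first known separable Banach spaces with non-separable dual and without copies of $\ell_1$. S. V. Kisliakov \cite{K} realized $JF$ inside the space $V_2$ of functions of bounded quadratic variation on $[0,1]$ which vanish at $0$. It becomes the subspace $V_2^0$ of functions whose quadratic variation tends to zero with the mesh of the partition, and its second dual is $V_2$.

Two sequence spaces govern much of the structure of $V_2^0$. One is $c_0$. The other is the stopping time space $S^2$, the completion of the finitely supported functions on the dyadic tree $2^{<\nn}$ under the norm
\[\|a\|_{S^2}=\sup\Big\{\Big(\sum_{s\in\mathcal S}a(s)^2\Big)^{1/2}:\ \mathcal S\text{ is an antichain}\Big\}.\]
S. Buechler \cite{B} proved that $S^2$ embeds into $V_2^0$ while $JT$ does not. S. A. Argyros, A. Manoussakis and M. Petrakis \cite{AMP} showed that a subspace $X$ contains $c_0$ precisely when $X^{**}\setminus X$ contains a continuous function. D. Apatsidis, Argyros and V. Kanellopoulos found in every subspace with non-separable dual a copy of a space $TF$ spanned by trapezoids \cite{AAK1}. In \cite{AAK2} they attached to each $f\in V_2$ a measure $\mu_f$, which records the quadratic variation of $f$ at small scales, and proved the following.

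\smallskip
\textit{Theorem} (\cite{AAK2}). A subspace $X$ of $V_2^0$ contains $c_0$ exactly when $X^{**}$ is non-separable, and contains $S^2$ exactly when $\mathcal M_{X^{**}}=\{\mu_f:f\in X^{**}\}$ is non-separable.
\smallskip

Problem 2 of \cite{AAK2} asks whether this hierarchy has a third level.

\smallskip
\textit{Problem.} Let $X$ be a subspace of $V_2^0$ with non-separable dual. Must $V_2^0$ embed into $X$? If $X$ is complemented, must it be isomorphic to $V_2^0$?
\smallskip

For $JT$ both answers are positive \cite{AAK1}. Complemented copies of $\ell_2$ and of James' space in the subspaces of $JT$ were obtained recently in \cite{AGM}. The later work closest to ours is \cite{A}, where Apatsidis transfers the measures to the space $S^1$ and uses them to produce complemented isomorphic copies of $S^1$.

We strengthen the theorem of \cite{AAK2} and extend it to all spaces $X/Z$ with $Z\subseteq X\subseteq V_2^0$. An element of $(X/Z)^{**}=X^{**}/Z^{**}$ has many representatives, with different measures. Let us say that a finite positive measure $\nu$ \emph{controls} $X/Z$ if every element of $X^{**}/Z^{**}$ has representatives $f$ for which the $\nu$-singular part of $\mu_f$ has arbitrarily small mass. When $Z=\{0\}$, a control measure exists if and only if $\mathcal M_{X^{**}}$ is separable.

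\smallskip
\textit{Theorem A.} Let $Z\subseteq X$ be closed subspaces of $V_2^0$ and let $Y=X/Z$.
\begin{enumerate}
\item $Y$ contains $c_0$ if and only if $Y^{**}/Y$ is not reflexive. If $Z=\{0\}$ or $X=V_2^0$, and $Y$ does not contain $c_0$, then all the duals $Y^*,Y^{**},Y^{***},\dots$ are separable.
\item The following are equivalent, and they hold whenever $Y^*$ is non-separable.
\begin{enumerate}
\item $S^2$ embeds into $Y$.
\item No measure controls $Y$.
\item For every $\ee>0$, some subspace of $Y$ is $(1+\ee)$-isomorphic to $S^2$ and $(1+\ee)$-complemented in $V_2^0/Z$.
\end{enumerate}
\end{enumerate}

Already for subspaces, Theorem A adds to \cite{AAK2} the complementation, the constants $1+\ee$, and the statements about $X^{**}/X$ and the higher duals. It implies that $JT$ is not isomorphic to a quotient of a subspace of $V_2^0$. Both parts have versions for operators (Theorem \ref{opc0} and Corollary \ref{opS2}).

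Our second result marks the limits of Theorem A. Its first part shows that the criterion of \cite{AAK2} for $c_0$ fails in the larger class. The other two parts answer the Problem.

\smallskip
\textit{Theorem B.}
\begin{enumerate}
\item Some quotient of a subspace of $V_2^0$ has non-separable second dual and does not contain $c_0$.
\item Some subspace of $V_2^0$ with non-separable dual does not contain $V_2^0$.
\item Some $1$-complemented subspace of $V_2^0$ with non-separable dual admits no operator onto $V_2^0$.
\end{enumerate}

Let us outline the proof that (b) implies (c). Lower estimates in a quotient require functionals that vanish on $Z$, and these cannot be localized by discarding intervals. We find them by solving a minimum problem for the square roots of the measures $\mu_f$. Upper estimates are obstructed by jumps whose positions vary over an uncountable set. We spread each jump over the nearby jumps of other members of the family, and this yields continuous elements of $X^{**}$ which witness the absence of a control measure. An argument in the spirit of James' non-distortion theorem \cite{J1} makes these witnesses almost optimal, and a tree construction finishes the proof.

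The domination of functions by measures, the separation of scales, and the use of $\ell_2$-averages and of Cantor schemes of uncountable sets are ideas of \cite{AAK2}. From that paper we quote three basic properties of $\mu_f$ and two combinatorial lemmas. Its main theorem and the embedding theorem for $TF$ are not used.

\section{Preparatory work on $V_2$.}

After fixing the notation, we discuss sequences dominated by a measure. The last subsection shows how to obtain such sequences in $X$ from elements of $X^{**}$.

\subsection{Preliminaries.}
Scalars are real and subspaces are closed. For $I=[a,b]$ we write $f(I)=f(b)-f(a)$. The letter $\II$ denotes a finite family of non-overlapping closed subintervals of $[0,1]$, and $\II^\circ$ is the union of the corresponding open intervals. We set
\[v(f,\II)=\Big(\sum_{I\in\II}f(I)^2\Big)^{1/2},\qquad \|f\|=\sup_{\II}v(f,\II).\]
For $U$ open in $[0,1]$, let $v_\delta(f,U)$ be the supremum of $v(f,\II)$ over the families whose intervals lie in $U$ and have length at most $\delta$. Put $v_\delta(f)=v_\delta(f,[0,1])$. Then $V_2=\{f:f(0)=0,\ \|f\|<\infty\}$, and we abbreviate
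\[V=V_2^0=\{f\in V_2:\lim_{\delta\to0}v_\delta(f)=0\}.\]
The continuous functions of bounded variation which vanish at $0$ belong to $V$, and the Lipschitz ones are dense. By \cite{K}, $V^{**}=V_2$ and the evaluations $\ev_t$ span a dense subspace of $V^*$. So bounded pointwise convergent sequences are w$^*$-convergent. Throughout, $X$ and $Z$ are subspaces of $V$, whose biduals are regarded as subspaces of $V_2$.

If at every point at most one of the functions $u_i$ is non-zero, then for each $I$ at most two of the numbers $u_i(I)$ are non-zero. Hence
\begin{equation}\label{disj}
v^2\Big(\sum_iu_i,\II\Big)\le2\sum_iv^2(u_i,\II).
\end{equation}

A \emph{measure} is a finite positive Borel measure on $[0,1]$, and we use the total variation norm. The $\nu$-singular part of $\mu$ is denoted by $\mu^{\perp\nu}$. Thus $\|\mu^{\perp\nu}\|=\max\{\mu(B):\nu(B)=0\}$. We need the following facts from \cite[Propositions 14 and 15, Lemma 27]{AAK2}.
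\begin{enumerate}
\item[(M1)] $\mu_f(U)=\lim_{\delta\to0}v_\delta^2(f,U)$ for every open $U$.
\item[(M2)] If $a=f(t)-f(t^-)$ and $b=f(t^+)-f(t)$, then $\mu_f(\{t\})=\max\{a^2+b^2,(a+b)^2\}$. Here $f(0^-)=f(0)$ and $f(1^+)=f(1)$.
\item[(M3)] Every continuous $h\in V_2$ is the uniform limit of a sequence $(u_n)$ in $V$ with $\limsup_n\|h-u_n\|^2\le\|\mu_h\|$.
\end{enumerate}
Property (M1) is proved there for intervals, and it passes to open sets by dominated convergence over their components.

By (M1) and regularity, $f\mapsto\mu_f(B)^{1/2}$ is a seminorm for each Borel set $B$. It is bounded by $\|f\|$ and vanishes on $V$. In particular $\mu_{f\pm g}\le2\mu_f+2\mu_g$, and $\mu_{f+g}(B)=\mu_f(B)$ whenever $\mu_g(B)=0$. For a measure $m$, let $|f|_m\in L_2(m)$ be the square root of the density of the $m$-absolutely continuous part of $\mu_f$. The seminorm property gives $|f+g|_m\le|f|_m+|g|_m$ almost everywhere.

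Let $\HH$ be the $\ell_2$-space over the disjoint union of $(0,1]$ and $[0,1)$. The left and right jumps of $f\in V_2$ form a vector $j(f)\in\HH$ with $\|j(f)\|\le\|f\|$.

\begin{lem}\label{jump}
For every $a\in\HH$ there is $r\in V_2$ such that $j(r)=a$, $\|r\|\le3\|a\|$ and $\mu_r$ is discrete. Hence $j$ induces an isomorphism of $V_2/(V_2\cap C[0,1])$ onto $\HH$.
\end{lem}
\begin{proof}
A single one-sided jump $c$ at $t$ is realized by a function of norm $\sqrt2|c|$ which is affine on a short open interval adjacent to $t$ and vanishes elsewhere. By (\ref{disj}), a finitely supported $a$ is realized with norm at most $2\|a\|$ and with a finitely supported measure. In general write $a=\sum_na_n$, with $a_n$ finitely supported and $\sum_n\|a_n\|\le\frac32\|a\|$, and add the corresponding functions.
\end{proof}

\subsection{Dominated sequences.}
For $x\in V$ and a measure $\mu$ put
\[d(x,\mu)=\sup_{\II}\big(v^2(x,\II)-\mu(\II^\circ)\big).\]
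This is a convex function of $x$. Clearly $\|x\|^2\le\|\mu\|+d(x,\mu)$ and
\begin{equation}\label{pert}
d(y,\mu')\le d(x,\mu)+\|(\mu-\mu')^+\|+(\|x\|+\|y\|)\|x-y\|.
\end{equation}

\begin{lem}\label{usc}
For $x\in V$, the function $\mu\mapsto d(x,\mu)$ is w$^*$-upper semicontinuous.
\end{lem}
\begin{proof}
Given $\eta>0$, choose $\delta$ with $v_\delta^2(x)<\eta$. From a family $\II$ remove the intervals of length at most $\delta$. Shrink the remaining ones, at most $1/\delta$ in number, so that their endpoints lie in a fixed finite grid. If the grid is fine enough, this decreases $v^2(x,\II)$ by at most $2\eta$, and it does not increase $\mu(\II^\circ)$. Thus $d(x,\cdot)$ is a uniform limit of maxima of finitely many functions $\mu\mapsto v^2(x,\II)-\mu(\II^\circ)$. Each of these is upper semicontinuous.
\end{proof}

The next notion is a form of the biorthogonality of \cite{AAK2}. A finite or infinite sequence $(x_n)$ in $V$ is \emph{$(\eta_n)$-lacunary} if there are positive numbers $1=\delta_0>\delta_1>\cdots$ with
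\[2\delta_{n-1}^{-1/2}\|x_n\|_\infty+v_{\delta_n}(x_n)<\eta_n .\]
A finite lacunary sequence can be prolonged by any $x\in V$ whose supremum norm is small enough. Given $\II$, put $\II_n=\{I\in\II:\delta_n<|I|\le\delta_{n-1}\}$. These families are disjoint and $v(x_n,\II\setminus\II_n)<\eta_n$. Therefore
\begin{equation}\label{lac}
v\Big(\sum_na_nx_n,\II\Big)\le\Big(\sum_na_n^2v^2(x_n,\II_n)\Big)^{1/2}+\sum_n|a_n|\eta_n .
\end{equation}

We call $(x_n)$ \emph{$\mu$-dominated} if $\|x_n\|_\infty\to0$ and $d(x_n,\mu)\to0$. Such a sequence is bounded and weakly null.

\begin{lem}\label{glue}
Every $\mu$-dominated sequence in $X$ has a subsequence $(x_n)$ with the following property. For each $c\in B_{\ell_\infty}$ the series $\sum_nc_nx_n$ has bounded partial sums in $V$, and it converges uniformly to a continuous $F_c\in X^{**}$ with $\mu_{F_c}\le\mu$.
\end{lem}
\begin{proof}
Take a $(2^{-n})$-lacunary subsequence with $d(x_n,\mu)<2^{-n}$. Then $\|x_n\|_\infty<2^{-n}$, and by (\ref{lac}),
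\[v\Big(\sum_{k<n\le l}c_nx_n,\II\Big)\le\big(\mu(\II^\circ)+2^{-k}\big)^{1/2}+2^{-k}.\]
So the partial sums are bounded and $F_c\in X^{**}$. The first $k$ terms do not affect $\mu_{F_c}$, so (M1) gives $\mu_{F_c}(U)\le\mu(U)$ for all open $U$.
\end{proof}

\subsection{Passing from $X^{**}$ to $X$.}
\begin{defn}
A set $\Phi$ of bounded functionals on $X$ \emph{$\theta$-detects} $F\in X^{**}$ if for every $x\in X$ there is $\phi\in\Phi$ with $\phi(F-x)>\theta$.
\end{defn}

\begin{lem}\label{tail}
Suppose that $\Phi$ $\theta$-detects $F\in X^{**}$. Let $g\in V_2$ be a step function in the w$^*$-closure of a convex set $\mathcal G\subseteq V$, and let $\eta>0$. Then there are $\phi\in\Phi$ and $x\in X$ with $\phi(x)>\theta$ and $x=H+G+R$, where $H,G,R\in V$ and
\[\|H\|_\infty<\eta,\quad d(H,\mu_F)<\eta,\quad G\in\mathcal G-\mathcal G,\quad \|R\|\le6\|j(F-g)\|+2\eta .\]
\end{lem}
\begin{proof}
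We use twice a consequence of the separation theorem: two convex subsets of $V$ whose w$^*$-closures in $V_2$ meet are at distance zero.

By Lemma \ref{jump}, $F=h+g+r$, where $h$ is continuous, $\mu_r$ is discrete and $\|r\|\le3\|j(F-g)\|$. The measure $\mu_h$ has no atoms and agrees with $\mu_F$ off a countable set, so $\mu_h\le\mu_F$. By (M3), $h$ is in the w$^*$-closure of the convex set
\[W_1=\{u\in V:\ \|h-u\|_\infty<\eta,\ \|h-u\|^2<\|\mu_h\|+\eta\}.\]
Hence $F$ is in the w$^*$-closures of $X$ and of $W_1+\mathcal G+\|r\|B_V$. We obtain $x_0=u+G_0+R_0\in X$ with $u\in W_1$, $G_0\in\mathcal G$ and $\|R_0\|\le\|r\|+\eta$. Choose $\phi\in\Phi$ with $\phi(F-x_0)>\theta$.

We claim that $w=h-u$ lies in the w$^*$-closure of the convex set
\[W_2=\{H\in V:\ \|H\|_\infty<\eta,\ d(H,\mu_F)<\eta\}.\]
Let $\Omega(t)$ be the square of the quadratic variation of $w$ on $[0,t]$. As $w$ is continuous, so is $\Omega$. Let $\omega$ be its Stieltjes measure. The squared variation is superadditive, so $w(I)^2\le\omega(I)$ for all $I$. Thus $\mu_h=\mu_w\le\omega$, and
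\[\|\omega-\mu_h\|=\|w\|^2-\|\mu_h\|<\eta .\]
Moreover $w=\psi\circ\Omega$, where $|\psi(s)-\psi(s')|^2\le|s-s'|$ and $\psi=0$ on $(-\infty,0]$. The Lipschitz functions $\psi_n(s)=n\int_{s-1/n}^s\psi$ satisfy the same H\"older condition. So the functions $H_n=\psi_n\circ\Omega$ belong to $V$, converge uniformly to $w$, and satisfy $\|H_n\|_\infty<\eta$ and $d(H_n,\omega)=0$. By (\ref{pert}) they lie in $W_2$, which proves the claim.

Now $F-x_0=w+(g-G_0)+(r-R_0)$ lies in the w$^*$-closures of both
\[\{x\in X:\phi(x)>\theta\}\quad\text{and}\quad W_2+(\mathcal G-G_0)+(2\|r\|+\eta)B_V .\]
These sets are therefore at distance zero.
\end{proof}

A sequence $(F_n)$ in $V_2$ will be called \emph{almost continuous with majorant $\mu$} if $\|j(F_n)\|\to0$ and $\|(\mu_{F_n}-\mu)^+\|\to0$. Lemma \ref{tail} with $g=0$ and $\mathcal G=\{0\}$, together with (\ref{pert}), gives the following.

\begin{cor}\label{almost}
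Let $(F_n)\subseteq X^{**}$ be almost continuous with majorant $\mu$, and suppose that $\Phi_n$ $\theta$-detects $F_n$. Then there are a $\mu$-dominated sequence $(x_n)$ in $X$ and $\phi_n\in\Phi_n$ with $\phi_n(x_n)>\theta$.
\end{cor}

\begin{lem}\label{mazur}
Every bounded sequence $(f_n)$ in $V_2$ has a convex block sequence $(\tilde f_k)$ for which there is a measure $\mu$ with the following properties.
\begin{enumerate}
\item[(i)] If $k_n,l_n\to\infty$, then $\big((\tilde f_{l_n}-\tilde f_{k_n})/2\big)_n$ is almost continuous with majorant $\mu$.
\item[(ii)] $\mu(B)\le\sup_n\mu_{f_n}(B)$ for every Borel set $B$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $m=\sum_n2^{-n}\mu_{f_n}$. The sequence $(|f_n|_m,j(f_n))$ is bounded in the Hilbert space $L_2(m)\oplus\HH$. So it has a norm convergent convex block sequence $(w_k,j(\tilde f_k))$, where $\tilde f_k$ is formed from $(f_n)$ with the same coefficients. Put $w=\lim_kw_k$ and $\mu=w^2m$. The measure of $(\tilde f_l-\tilde f_k)/2$ is at most $\frac14(w_k+w_l)^2m$, which gives (i). The triangle inequality in $L_2(B,m)$ gives (ii).
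\end{proof}

\section{Control measures.}

In this section we do not assume that $Z\subseteq X$. For a measure $\nu$ and $F\in V_2$ we set
\[N_\nu(F)=\inf\big\{\|\mu_g^{\perp\nu}\|^{1/2}:\ g\in F+Z^{**}\big\}.\]
We say that $\nu$ \emph{controls} the pair $(X,Z)$ if $N_\nu$ vanishes on $X^{**}$. For $Z\subseteq X$ this is the notion of the introduction. We first construct functionals which witness the inequality $N_\nu(F)>\theta$. Then we show that a control measure forces the dual to be separable.

\subsection{Localized functionals.}
\begin{lem}\label{rho}
If $N_\nu(F)>0$, there is a probability measure $\rho\perp\nu$ such that
\begin{equation}\label{cover}
N_\nu(F)\le\sum_k\rho(B_k)^{1/2}\mu_g(B_k)^{1/2}
\end{equation}
for every $g\in F+Z^{**}+V$ and every finite Borel cover $(B_k)$ of $[0,1]$.
\end{lem}
\begin{proof}
Put $N=N_\nu(F)$. Choose $g_n\in F+Z^{**}$ with $\|\mu_{g_n}^{\perp\nu}\|\to N^2$, and let $m=\sum_n2^{-n}\mu_{g_n}^{\perp\nu}$. Passing to a subsequence, we may assume that $|g_n|_m$ converges weakly in $L_2(m)$ to some $w\ge0$. Then $\|w\|_2\le N$.

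Let $g\in F+Z^{**}$ and $0<t<1$. The function $(1-t)g_n+tg$ is also in $F+Z^{**}$. Computing densities with respect to $m+\mu_g^{\perp\nu}$, we get
\[N^2\le(1-t)^2\|\mu_{g_n}^{\perp\nu}\|+2t(1-t)\int|g_n|_m|g|_m\,dm+t^2\|\mu_g\| .\]
The mixed term can be written with respect to $m$ because $\mu_{g_n}^{\perp\nu}\ll m$. Let $n\to\infty$ and compare the terms of first order in $t$. We obtain
\[N^2\le\int w|g|_m\,dm .\]
Taking $g=g_n$ shows that $\|w\|_2=N$. With $\rho=N^{-2}w^2m$, the Cauchy--Schwarz inequality on each $B_k$ gives (\ref{cover}). Adding an element of $V$ to $g$ does not change $\mu_g$.
\end{proof}

Let $p$ be a w$^*$-lower semicontinuous equivalent norm on $V_2$, and put
\[\Phi[p]=\{\phi\in Z^\perp:\ |\phi(g)|\le p(g)\text{ for all }g\in V_2\},\]
where $Z^\perp\subseteq V^*$. Since $p$ is a dual norm, the $p$-distance from $f$ to $Z^{**}$ equals $\sup\{\phi(f):\phi\in\Phi[p]\}$. Consequently, for $F\in X^{**}$,
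\begin{equation}\label{HB}
\inf\{p(g):g\in F+Z^{**}+V\}>\theta\quad\Longrightarrow\quad\Phi[p]\ \ \theta\text{-detects }F .
\end{equation}
Our norms will be built from the w$^*$-lower semicontinuous seminorms $v_\eta(\cdot,U)$, which satisfy $\mu_g(U)^{1/2}\le v_\eta(g,U)\le\|g\|$. Let $\Phi(\nu,\eta)$ be the union of the sets $\Phi[\,v_\eta(\cdot,U)+\eta\|\cdot\|\,]$ over all open $U$ with $\nu(U)<\eta$.

\begin{lem}\label{local}
Let $\theta>0$.
\begin{enumerate}
\item[(i)] If $F\in X^{**}$ and $N_\nu(F)>\theta$, then $\Phi(\nu,\eta)$ $\theta$-detects $F$ for every $\eta>0$.
\item[(ii)] Let $(x_n)\subseteq X$ be $\mu$-dominated, and let $\phi_n\in\Phi(\nu,1/n)$ satisfy $\phi_n(x_n)>\theta$. Then the subsequence in Lemma \ref{glue} can be chosen so that $N_\nu(F_c)\ge\theta\limsup_n|c_n|$ for all $c\in B_{\ell_\infty}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $\rho$ be given by Lemma \ref{rho}, and choose an open $U$ with $\rho(U)=1$ and $\nu(U)<\eta$. Apply (\ref{cover}) to $U$ and its complement, and then use (\ref{HB}).

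(ii) Let $U_n$ be the open set attached to $\phi_n$. The sequence $(\phi_n)$ is w$^*$-null and $(x_n)$ is weakly null. So we can arrange that $\nu(U_n)<2^{-n}$ and that $|\phi_n(x_m)|<2^{-\max(n,m)}$ for $n\ne m$. Then $\phi_n(F_c)-c_n\phi_n(x_n)\to0$. Put $W_k=\bigcup_{n\ge k}U_n$. For $g\in F_c+Z^{**}$ and every $k$, (M1) gives
\[\theta\limsup_n|c_n|\le\limsup_n|\phi_n(g)|\le\mu_g(W_k)^{1/2}.\]
Since $\nu(\bigcap_kW_k)=0$, we have $\lim_k\mu_g(W_k)\le\|\mu_g^{\perp\nu}\|$.
\end{proof}

\subsection{The dual of a controlled space.}
For $D\subseteq[0,1]$, let $V^D$ be the space of all $f\in V_2$ which are continuous at every point outside $D$.

\begin{prop}\label{dual}
Suppose that $Z\subseteq X$ and that $\nu$ controls $X/Z$. Let $D$ be the set of atoms of $\nu$. Then $X^{**}$ lies in the norm closure of $V^D+Z^{**}$, and $(X/Z)^*$ is separable.
\end{prop}
\begin{proof}
Let $f\in X^{**}$ and $\ee>0$, and choose $g\in f+Z^{**}$ with $\|\mu_g^{\perp\nu}\|<\ee^2$. By (M2), the jumps of $g$ outside $D$ have $\ell_2$-norm less than $\ee$. So $\dist(g,V^D)\le3\ee$ by Lemma \ref{jump}. This proves the first assertion.

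Consider the countable family of sets
\[\Big\{\sum_{k\le n}c_k\ev_{t_k}:\ t_k\in A_k\Big\}+\frac1mB_{V^*},\]
where the $c_k$ are fixed rationals and each $A_k$ is a rational interval or a singleton in $D$. The evaluations span a dense subspace of $V^*$, and the elements of $V^D$ are continuous off $D$. Hence every $\sigma(V^*,V^D)$-open set is a union of members of this family. It follows that every subset of $V^*$, and in particular $B_{Z^\perp}$, is $\sigma(V^*,V^D)$-separable. By the first assertion, this topology is finer than $\sigma(V^*,X^{**})$ on $B_{Z^\perp}$. So the restrictions to $X$ of the elements of $B_{Z^\perp}$ form a weakly separable set, and this set is the unit ball of $(X/Z)^*$.
\end{proof}

\section{On the embedding of $c_0$.}

Here we describe the operators on $X$ which fix a copy of $c_0$, that is, which are isomorphisms on such a copy. An operator $T:X\to E$ induces an operator $\overline T:X^{**}/X\to E^{**}/E$. Recall that $\overline T$ is an isomorphic embedding if $T$ is one, and that it is onto if $T$ is onto.

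\begin{prop}\label{crit}
Let $E$ be a Banach space and suppose that $T:X\to E$ fixes no copy of $c_0$. Then $\dist(T^{**}F_n,E)\to0$ for every almost continuous sequence $(F_n)$ in $X^{**}$.
\end{prop}
\begin{proof}
Otherwise we may assume that all these distances exceed some $\theta>0$. Then $T^*(B_{E^*})$ $\theta$-detects each $F_n$. Corollary \ref{almost} and Lemma \ref{glue} give a weakly unconditionally Cauchy series $\sum_nx_n$ in $X$ with $\|Tx_n\|>\theta$. By the theorem of Bessaga and Pe\l czy\'nski (see \cite{LT}), $T$ fixes a copy of $c_0$.
\end{proof}

\begin{thm}\label{opc0}
An operator $T$ from $X$ into an arbitrary Banach space fixes a copy of $c_0$ if and only if $\overline T$ is not weakly compact.
\end{thm}
\begin{proof}
If $T$ fixes a copy of $c_0$, then $\overline T$ fixes a copy of $\ell_\infty/c_0$. Suppose that $T$ fixes none. By Lemma \ref{mazur} and Proposition \ref{crit}, every bounded sequence in $X^{**}/X$ has a convex block sequence whose image under $\overline T$ is norm Cauchy. By \cite{J2}, a bounded set which is not relatively weakly compact contains a sequence without norm Cauchy convex block sequences. Hence $\overline T$ is weakly compact.
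\end{proof}

\section{On the embedding of $S^2$.}

The first subsection contains the main estimate, which handles jumps at varying positions. In the second we produce continuous witnesses for the absence of a control measure. The third contains the tree construction, and Theorem A is proved in the fourth.

\subsection{Sums along uncountable families.}
\begin{lem}\label{orth}
Let $E\subseteq\rr^n$ be a set on which every coordinate is one-to-one. For all but countably many $p\in E$ there is an open orthant $O$ such that $p$ is a limit point of both $E\cap(p+O)$ and $E\cap(p-O)$.
\end{lem}
\begin{proof}
Let $\mathcal O(p)$ be the set of orthants $O$ such that $p$ is a limit point of $E\cap(p+O)$. There is an integer $m(p)$ such that every other point of $E$ within $1/m(p)$ of $p$ lies in $p+O$ for some $O\in\mathcal O(p)$. Any uncountable subset of $E$ contains two points $p\ne p'$ with the same $\mathcal O$ and the same $m$, at distance less than $1/m$. The orthants containing $p'-p$ and $p-p'$ are opposite, and both belong to $\mathcal O(p)$.
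\end{proof}

\begin{lem}\label{sum}
Let $(f_\xi)_{\xi\in\Gamma}$ be a family in $X^{**}$ with $\|f_\xi\|\le\Lambda$. Let $\Gamma_1,\dots,\Gamma_M$ be uncountable subsets of $\Gamma$, and let $\nu$ be a measure. Then there are $2M$ distinct indices $\xi_i,\zeta_i\in\Gamma_i$ such that the functions $F_i=f_{\xi_i}-f_{\zeta_i}$ have the following property.

Whenever $\Phi_i$ $\theta$-detects $F_i$ for $i\le M$, there are $x_i\in X$, $\phi_i\in\Phi_i$ and $\mu_i\in\conv\{\mu_{f_\xi}:\xi\in\Gamma_i\}$ such that $\phi_i(x_i)>\theta$ and every $x=\sum_i\pm x_i$ satisfies
\[\|x\|_\infty\le2\Lambda+1,\qquad d\Big(x,\ 3\bigvee_i\mu_{F_i}+384\sum_i\mu_i^{\perp\nu}\Big)<1 .\]
\end{lem}
\begin{proof}
Fix a small $\gamma>0$, depending only on $M$ and $\Lambda$, and an integer $N>1/\gamma$.

\smallskip
\noindent\textit{Step 1. The indices.} Fix $i$. For $\xi\in\Gamma_i$ choose a step function
\[g_\xi=\sum_k\big(a_k\one_{[t_k(\xi),1]}+b_k\one_{(t_k(\xi),1]}\big)\quad\text{with}\quad\|j(f_\xi-g_\xi)\|<\gamma .\]
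Here the points $t_k(\xi)$ are distinct, and $a_k,b_k$ are rationals whose moduli do not exceed those of the left and right jumps of $f_\xi$ at $t_k(\xi)$. Replace $\Gamma_i$ by an uncountable subset on which the coefficients do not depend on $\xi$ and each $t_k$ is constant or one-to-one. The terms with constant $t_k$ cancel in $g_\xi-g_\zeta$, and from now on $k$ runs over the remaining terms, if any. After discarding countably many indices, the points $t_k(\xi)$ lie in $(0,1)$ and are not atoms of $\nu$. By (M2), for $\xi\in\Gamma_i$ and every Borel set $B$,
\begin{equation}\label{atoms}
\sum_{k:\,t_k(\xi)\in B}(a_k^2+b_k^2)\le\mu_{f_\xi}^{\perp\nu}(B)\le\Lambda^2 .
\end{equation}

Choose distinct $\xi_i,\zeta_i\in\Gamma_i$ which satisfy the conclusion of Lemma \ref{orth} for the set $\{(t_k(\xi))_k:\xi\in\Gamma_i\}$. We also require that the points $t_k(\xi_i)$, $t_k(\zeta_i)$, for all $i$ and $k$, be distinct. Each choice has to avoid only countably many indices. Surround these points by pairwise disjoint open intervals $J\subseteq(0,1)$.

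\smallskip
\noindent\textit{Step 2. Spreading the jumps.} A \emph{ramp} with nodes $s_0<\dots<s_N$ is the continuous function $L$ with $L(s_l)=l/N$ which is affine between consecutive nodes and constant on $[0,s_0]$ and on $[s_N,1]$. If the interior of $I$ contains $l$ nodes, then $0\le L(I)\le\min\{1,(l+1)/N\}$, and so $L(I)^2\le(l+L(I))/N$. Hence
\begin{equation}\label{ramp}
v^2(L,\II)\le\frac1N\big(1+\#\{l:s_l\in\II^\circ\}\big).
\end{equation}

Fix $i$ and $\xi\in\{\xi_i,\zeta_i\}$. There are two sequences of distinct indices $\alpha\in\Gamma_i$ along which $(t_k(\alpha))_k$ tends to $(t_k(\xi))_k$ from opposite orthants, each coordinate staying in its interval $J$. For every $k$, one sequence approaches $t_k(\xi)$ from the left and the other from the right. Given $n$, take the terms numbered $n,\dots,n+N$ of both sequences. Replace $\one_{[t_k(\xi),1]}$ by the ramp whose nodes are the resulting points on the left, and $\one_{(t_k(\xi),1]}$ by the ramp whose nodes are those on the right.

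Doing this for both $\xi_i$ and $\zeta_i$ turns $g=g_{\xi_i}-g_{\zeta_i}$ into a function $g^{(n)}\in V$. The sequence $(g^{(n)})$ is bounded and converges pointwise to $g$. Put $\mathcal G_i=\conv\{g^{(n)}:n\in\nn\}$.

A difference $g^{(m)}-g^{(n)}$ is a sum $\sum_Ju_J$ over the intervals $J$ belonging to $i$. Each $u_J$ is supported in $J$ and has the form $a_k(L_1-L_2)+b_k(L_3-L_4)$ with four ramps. So $\|u_J\|_\infty\le2\Lambda$. The nodes come from a list of $8(N+1)$ indices $\alpha$. Let $\mu$ be the average of the corresponding measures $\mu_{f_\alpha}$. By (\ref{ramp}) and (\ref{atoms}),
\[\sum_Jv^2(u_J,\II)\le\frac4N\sum_\alpha\mu_{f_\alpha}^{\perp\nu}(\II^\circ)+\frac{16\Lambda^2}N\le64\,\mu^{\perp\nu}(\II^\circ)+16\Lambda^2\gamma .\]
By convexity, every $G\in\mathcal G_i-\mathcal G_i$ has a decomposition $\sum_Ju_J$ with the same two bounds, for some $\mu\in\conv\{\mu_{f_\xi}:\xi\in\Gamma_i\}$.

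\smallskip
\noindent\textit{Step 3. The sum.} For $i=1,\dots,M$ in turn, apply Lemma \ref{tail} to $F_i$, $g_{\xi_i}-g_{\zeta_i}$ and $\mathcal G_i$, with $\eta\le\gamma$ sufficiently small. We obtain $\phi_i\in\Phi_i$ and $x_i=H_i+G_i+R_i\in X$ with $\phi_i(x_i)>\theta$. Here $(H_i)$ is lacunary with all constants equal to $\gamma$, $d(H_i,\mu_{F_i})<\gamma$, and $\|R_i\|\le14\gamma$. Let $\mu_i$ be the measure attached to $G_i$ in Step 2. By (\ref{lac}) and (\ref{disj}),
\begin{align*}
v\Big(\sum_i\pm H_i,\II\Big)&\le\Big(\Big(\bigvee_i\mu_{F_i}\Big)(\II^\circ)+M\gamma\Big)^{1/2}+M\gamma,\\
v^2\Big(\sum_i\pm G_i,\II\Big)&\le128\sum_i\mu_i^{\perp\nu}(\II^\circ)+32M\Lambda^2\gamma .
\end{align*}
Since $(a+b+c)^2\le3(a^2+b^2+c^2)$, the value of $d$ in the statement is at most $3M\gamma+96M\Lambda^2\gamma+3(15M\gamma)^2$. The $G_i$ have disjoint supports, so $\|x\|_\infty\le2\Lambda+15M\gamma$. Both estimates are as required when $\gamma$ is small.
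\end{proof}

\begin{prop}\label{nec}
If $Z\subseteq X$ and $S^2$ embeds into $X/Z$, then no measure controls $X/Z$.
\end{prop}
\begin{proof}
Suppose that $\nu$ is a control measure. Shrinking $X$, we may assume that there is an operator $T$ from $X$ onto $S^2$ with kernel $Z$. Let $(e_s)$ be the basis of $S^2$. For $\sigma\in2^\nn$ let $b_\sigma\in(S^2)^{**}$ be the w$^*$-sum of the series $\sum_ne_{\sigma|n}$.

Fix $\ee>0$, and choose $f_\sigma\in X^{**}$ with $T^{**}f_\sigma=b_\sigma$ and $\|\mu_{f_\sigma}^{\perp\nu}\|<\ee$. As $L_1(\nu)$ is separable, there are a measure $\lambda$ and an uncountable $\Gamma\subseteq2^\nn$ on which $\|f_\sigma\|$ is bounded and $\|\mu_{f_\sigma}-\lambda\|<2\ee$.

Given $M$, apply Lemma \ref{sum} with all $\Gamma_i=\Gamma$. We obtain $F_i=f_{\sigma_i}-f_{\tau_i}$. Each $\mu_{F_i}$ is at most $4\lambda$ plus a measure of mass at most $8\ee$. Choose $n_0$ so that the nodes $\sigma_i|n_0$ are distinct. The set $\Phi_i=\{T^*e_{\sigma_i|n}^*:n\ge n_0\}$ $\frac12$-detects $F_i$. Hence there are $x_i\in X$ and pairwise incomparable nodes $s_i$ with $(Tx_i)(s_i)>\frac12$ and
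\[\Big\|\sum_i\pm x_i\Big\|^2\le12\|\lambda\|+408M\ee+1 .\]
The average of $\|\sum_i\pm Tx_i\|^2$ over the signs is at least $\sum_i(Tx_i)(s_i)^2>M/4$. Letting $M\to\infty$, we get $1/4\le408\ee\|T\|^2$. This is false for small $\ee$.
\end{proof}

\subsection{Continuous witnesses.}
\begin{prop}\label{smooth}
If no measure controls $(X,Z)$, then for every measure $\nu$ there is a continuous $F\in X^{**}$ with $N_\nu(F)>0$.
\end{prop}
\begin{proof}
By recursion on $\xi<\omega_1$ we choose $\nu_\xi$, $f_\xi$ and $\rho_\xi$. Take $\nu_\xi$ so that $\nu$ and all the measures $\mu_{f_\zeta}$, $\rho_\zeta$ with $\zeta<\xi$ are absolutely continuous with respect to it. Take $f_\xi\in B_{X^{**}}$ with $N_{\nu_\xi}(f_\xi)>0$, and let $\rho_\xi\perp\nu_\xi$ be given by Lemma \ref{rho}.

Let $\zeta<\xi$ and $g\in f_\xi-f_\zeta+Z^{**}+V$. There is a Borel set $S$ with $\rho_\xi(S)=1$ and $\mu_{f_\zeta}(S)=0$. The measures of $g$ and of $g+f_\zeta$ agree on subsets of $S$. For an open set $U$, apply (\ref{cover}) to $g+f_\zeta$ and the cover $S\cap U$, $S\setminus U$, $S^c$. This gives
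\begin{equation}\label{diff}
N_{\nu_\xi}(f_\xi)\le\mu_g(U)^{1/2}+\rho_\xi(U^c)^{1/2}\|g\| .
\end{equation}

Fix $\theta>0$ and an uncountable set $\Gamma$ on which $N_{\nu_\xi}(f_\xi)>\theta$. Let $\mathcal P$ be the w$^*$-compact metrizable set of measures of mass at most $1$. After removing countably many indices from $\Gamma$, every neighborhood of each $\mu_{f_\xi}$, $\xi\in\Gamma$, contains $\mu_{f_\zeta}$ for uncountably many $\zeta\in\Gamma$. Put $\mathcal K=\conv\{\mu_{f_\xi}:\xi\in\Gamma\}$.

\smallskip
\noindent\textit{Claim.} Let $O$ be an open subset of $\mathcal P$ which meets $\mathcal K$, and let $\eta>0$. Then there are $\mu\in O\cap\mathcal K$, $x\in X$ and $\phi\in\Phi(\nu,\eta)$ with $\|x\|_\infty<\eta$, $d(x,396\mu)<\eta$ and $\phi(x)>\theta$.
\smallskip

The set $O$ contains an average $M^{-1}\sum_{i\le M}\mu_{f_{\alpha_i}}$ with $\alpha_i\in\Gamma$. By repeating terms we may assume that $3M^{-1/2}<\eta$. Choose convex neighborhoods $O_i$ of $\mu_{f_{\alpha_i}}$ in $\mathcal P$ with $M^{-1}\sum_iO_i\subseteq O$. Apply Lemma \ref{sum} to the sets $\Gamma_i=\{\xi\in\Gamma:\mu_{f_\xi}\in O_i\}$, with $\Lambda=1$ and with the zero measure in place of $\nu$.

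The measures $\rho^i=\rho_{\max(\xi_i,\zeta_i)}$ are singular to each other and to $\nu$. So there are pairwise disjoint open sets $U_i$ with $\nu(\bigcup_iU_i)<\eta$ and $\rho^i(U_i^c)<\eta^2/M$. By (\ref{diff}) and (\ref{HB}), the set
\[\Phi_i=\Phi\big[\,v_\eta(\cdot,U_i)+\eta M^{-1/2}\|\cdot\|\,\big]\]
$\theta$-detects $F_i$. Let $x_i$, $\phi_i$, $\mu_i$ be as in Lemma \ref{sum}. For signs $\epsilon_i$ put
\[x=M^{-1/2}\sum_i\epsilon_ix_i,\qquad\phi=M^{-1/2}\sum_i\epsilon_i\phi_i .\]
The average of $\phi(x)$ over the signs is $M^{-1}\sum_i\phi_i(x_i)>\theta$. We fix signs with $\phi(x)>\theta$. The Cauchy--Schwarz inequality gives $|\phi(g)|\le v_\eta(g,\bigcup_iU_i)+\eta\|g\|$, so $\phi\in\Phi(\nu,\eta)$. Finally, the measure
\[\mu=\frac1{396M}\sum_i\big(6\mu_{f_{\xi_i}}+6\mu_{f_{\zeta_i}}+384\mu_i\big)\]
belongs to $O\cap\mathcal K$, and Lemma \ref{sum} gives $\|x\|_\infty\le3M^{-1/2}$ and $d(x,396\mu)<1/M$. This proves the Claim.

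Start with $\mathcal P_1=\mathcal P$. Given an open set $\mathcal P_n$ which meets $\mathcal K$, apply the Claim with $\eta=1/n$ to get $\mu^{(n)}$, $x_n$ and $\phi_n$. By Lemma \ref{usc}, $\mu^{(n)}$ has an open neighborhood $\mathcal P_{n+1}$, with closure in $\mathcal P_n$, on which $d(x_n,396\,\cdot)<1/n$. By compactness there is $\mu\in\bigcap_n\mathcal P_n$. The sequence $(x_n)$ is $396\mu$-dominated, and Lemma \ref{local}(ii) provides $F$.
\end{proof}

The next proposition removes the constants lost in this construction. It needs $Z\subseteq X$.

\begin{prop}\label{sharp}
Let $Z\subseteq X$, and suppose that $N_\nu(f)>0$ for some continuous $f\in X^{**}$. Then for every $\kappa>1$ there is a continuous $F\in X^{**}$ with $N_\nu(F)>1$ and $\|\mu_F^{\perp\nu}\|\le\kappa^2$.
\end{prop}
\begin{proof}
Let $\theta_0$ be the supremum of $N_\nu(F)$ over all continuous $F\in X^{**}$ with $\mu_F\le\mu_f$. It is positive and finite. Choose $0<\theta_2<\theta_1<\theta_0<\theta_3$ with $\theta_3/\theta_2<\kappa$, and take such an $F$ with $N_\nu(F)>\theta_1$. Apply Corollary \ref{almost} to the constant sequence $F$, together with Lemmas \ref{glue} and \ref{local}. We get an affine map $c\mapsto F_c$ from $B_{\ell_\infty}$ to the continuous elements of $X^{**}$, with $\mu_{F_c}\le\mu_f$ and
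\[\theta_1\limsup_n|c_n|\le N_\nu(F_c)\le\theta_0 .\]

Let $(r_n)$ enumerate the rationals. For $t\in\rr$ put $c^t_n=1$ if $r_n<t$, and $c_n^t=-1$ otherwise. Choose $g_t\in F_{c^t}+Z^{**}\subseteq X^{**}$ with $\|\mu_{g_t}^{\perp\nu}\|<\theta_3^2$. The norms $\|g_t\|$ are bounded on some uncountable set, and hence on a strictly increasing sequence $(t_k)$. Apply Lemma \ref{mazur} to $(g_{t_k})$. We obtain convex blocks $\tilde g_k$ such that the sequence $G_k=(\tilde g_{k+1}-\tilde g_k)/2$ is almost continuous, with a majorant $\mu$ satisfying $\|\mu^{\perp\nu}\|\le\theta_3^2$.

Each $G_k$ belongs to $F_c+Z^{**}$ for some $c\in B_{\ell_\infty}$. Moreover $c_n=1$ whenever $r_n$ lies strictly between the parameters used in $\tilde g_k$ and those used in $\tilde g_{k+1}$. Thus $N_\nu(G_k)\ge\theta_1>\theta_2$. A second application of Corollary \ref{almost} and Lemmas \ref{glue} and \ref{local} gives a continuous $F'\in X^{**}$ with $\mu_{F'}\le\mu$ and $N_\nu(F')\ge\theta_2$. The function $\kappa F'/\theta_3$ is as required.
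\end{proof}

\subsection{The tree construction.}
We use the following two facts from \cite[Lemmas 40 and 46]{AAK2}.
\begin{enumerate}
\item[(T1)] If the numbers $\alpha_s\ge0$ have sum at most $C$ along every branch of $2^{<\nn}$, then $\sum_s\alpha_sa(s)^2\le C\|a\|_{S^2}^2$.
\item[(T2)] Let $(\rho_\xi)_{\xi\in\Gamma}$ be an uncountable family of pairwise singular measures, and let $\eta>0$. There are uncountable $\Gamma_0,\Gamma_1\subseteq\Gamma$ and disjoint open sets $U_0,U_1$ with $\rho_\xi(U_i^c)<\eta$ for $\xi\in\Gamma_i$.
\end{enumerate}

\begin{prop}\label{tree}
Let $X,Z$ be subspaces of $V$. Suppose that for every measure $\nu$ there is a continuous $F\in X^{**}$ with $N_\nu(F)>1$ and $\|\mu_F^{\perp\nu}\|\le\kappa^2$. Then for every $\kappa'>\kappa$ there are operators $A:S^2\to X$ and $B:V\to S^2$ such that $B$ vanishes on $Z$, $BA$ is the identity, and $\|A\|\|B\|\le\kappa'$.
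\end{prop}
\begin{proof}
Fix a small $\ee>0$. We define $\nu_\xi$, $F_\xi$ and $\rho_\xi$ for $\xi<\omega_1$. Let $\nu_\xi$ be a sum of the measures $\rho_\zeta$, $\zeta<\xi$, with positive summable weights. Let $F_\xi$ be given by the hypothesis for $\nu_\xi$, and let $\rho_\xi\perp\nu_\xi$ be given by Lemma \ref{rho}. The $\rho_\xi$ are pairwise singular.

Let $\lambda_\xi$ be the $\nu_\xi$-absolutely continuous part of $\mu_{F_\xi}$. If $\xi$ is a limit ordinal, then $\lambda_\xi$ is within $\ee$ of $L_1(\nu_\zeta)$ for some $\zeta<\xi$. By the pressing down lemma, one $\zeta$ serves for uncountably many $\xi$. Since $L_1(\nu_\zeta)$ is separable, there are a measure $\lambda$ and an uncountable $\Gamma$ on which $\|\lambda_\xi-\lambda\|<2\ee$. So for $\xi\in\Gamma$ there is a measure $\tau_\xi$ with
\[\mu_{F_\xi}\le\lambda+\tau_\xi,\qquad\|\tau_\xi\|\le\kappa^2+2\ee .\]

Enumerate $2^{<\nn}$ by increasing length, and fix $\eta_s>0$ with $\sum_s\eta_s<\ee$. We construct uncountable sets $\Gamma_s$, open sets $U_s$, numbers $0<\gamma_s\le\eta_s$, vectors $x_s\in X$ and functionals $\phi_s$. We start with $\Gamma_\emptyset=\Gamma$ and $U_\emptyset=[0,1]$. For $r\sqsubseteq s$ write $U_{r,s}=\bigcap_{r\sqsubset t\sqsubseteq s}U_t$, where $U_{s,s}=[0,1]$, and put
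\[p_s(g)=v_{\gamma_s}(g,U_{\emptyset,s})+\sum_{\emptyset\ne r\sqsubseteq s}\eta_r\,v_{\gamma_s}(g,U_{r,s})+\gamma_s\|g\| .\]
The following conditions will hold.
\begin{enumerate}
\item[(i)] $\Gamma_{s0}\cup\Gamma_{s1}\subseteq\Gamma_s$, $U_{s0}\cap U_{s1}=\emptyset$, and $\rho_\xi(U_s^c)<\eta_s^2$ for $\xi\in\Gamma_s$.
\item[(ii)] $(x_s)$ is $(\eta_s)$-lacunary, and $d(x_s,\lambda+\tau_\xi)<\eta_s$ for $\xi\in\Gamma_{s0}\cup\Gamma_{s1}$.
\item[(iii)] $\phi_s\in\Phi[p_s]$ and $\phi_s(x_s)=1$.
\item[(iv)] $\sum_t(|\phi_s(x_t)|+|\phi_t(x_s)|)<\eta_s$, where $t$ runs over the nodes listed before $s$.
\end{enumerate}

When we reach $s$, the sets $\Gamma_s$ and $U_s$ are known. Choose $\gamma_s$ so small that $\sum_tp_s(x_t)<\eta_s/2$, the sum being over the earlier nodes. Pick $\xi\in\Gamma_s$ such that every w$^*$-neighborhood of $\tau_\xi$ contains $\tau_\zeta$ for uncountably many $\zeta\in\Gamma_s$. The set $U_{\emptyset,s}$ and the sets $U_{r,s}\setminus U_r$, $\emptyset\ne r\sqsubseteq s$, cover $[0,1]$. By (\ref{cover}), (i) and (\ref{HB}), $\Phi[p_s]$ $1$-detects $F_\xi$.

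Apply Corollary \ref{almost} to the constant sequence $F_\xi$, with majorant $\lambda+\tau_\xi$. Let $x_s$ be a sufficiently late term of the resulting sequence, and let $\phi_s$ be the corresponding functional divided by its value at $x_s$. This gives (iii), (iv), lacunarity, and $d(x_s,\lambda+\tau_\xi)<\eta_s$. By Lemma \ref{usc}, the last inequality holds for uncountably many indices in $\Gamma_s$. Applying (T2) to these indices completes the step.

We now estimate $B_0g=(\phi_s(g))_s$. Let $\mathcal S$ be a finite antichain and let $\gamma=\max_{s\in\mathcal S}\gamma_s$. For fixed $r$, the sets $U_{r,s}$ with $r\sqsubseteq s\in\mathcal S$ are pairwise disjoint. The triangle inequality in $\ell_2(\mathcal S)$ therefore gives
\[\Big(\sum_{s\in\mathcal S}\phi_s(g)^2\Big)^{1/2}\le(1+\ee)v_\gamma(g)+\|g\|\sum_{s\in\mathcal S}\gamma_s .\]
For $g\in V$ the right side is small when $\mathcal S$ avoids a large finite set. So $B_0$ maps $V$ into $S^2$ and $\|B_0\|\le1+2\ee$. Also $B_0$ vanishes on $Z$.

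Next let $A_0a=\sum_sa(s)x_s$ for finitely supported $a$. Given $\II$, let $\II_s$ be the families in (\ref{lac}), and put
\[\alpha_s=\big(v^2(x_s,\II_s)-\lambda(\II_s^\circ)-\eta_s\big)^+ .\]
For any node $t$ and any $\xi\in\Gamma_{t0}$, (ii) gives $\sum_{s\sqsubseteq t}\alpha_s\le\sum_{s\sqsubseteq t}\tau_\xi(\II_s^\circ)\le\kappa^2+2\ee$. By (\ref{lac}) and (T1),
\begin{equation}\label{upper}
\|A_0a\|\le\big((\kappa^2+2\ee)\|a\|_{S^2}^2+(\|\lambda\|+\ee)\|a\|_\infty^2\big)^{1/2}+\ee\|a\|_\infty .
\end{equation}
So $A_0$ extends to $S^2$. By (iii) and (iv), $B_0A_0$ is within $\ee$ of the identity.

It remains to remove the contribution of $\lambda$. Define operators on $S^2$ by
\[D_ke_s=2^{-k/2}\sum_{|t|=k}e_{t^\smallfrown s},\qquad(E_ka)(s)=2^{-k/2}\sum_{|t|=k}a(t^\smallfrown s).\]
Both have norm $1$, $E_kD_k$ is the identity, and $\|D_ka\|_\infty\le2^{-k/2}\|a\|_{S^2}$. Put $A=A_0D_k$ and $B=E_k(B_0A_0)^{-1}B_0$. Then $BA$ is the identity and $\|B\|\le(1+2\ee)/(1-\ee)$. By (\ref{upper}), $\|A\|^2\le\kappa^2+3\ee$ for large $k$.
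\end{proof}

\subsection{The main results.}
\begin{proof}[Proof of Theorem A]
We begin with (2). Proposition \ref{nec} shows that (a) implies (b), and (c) obviously implies (a). Assume (b). Propositions \ref{smooth}, \ref{sharp} and \ref{tree} give $A$ and $B$ with $\|A\|\|B\|\le1+\ee$. Let $q:V\to V/Z$ be the quotient map and write $B=B'q$. Then $qA$ is a $(1+\ee)$-embedding of $S^2$ into $Y$, and $qAB'$ is a projection onto its range of norm at most $1+\ee$. This is (c). If $Y^*$ is non-separable, then (b) holds by Proposition \ref{dual}.

We pass to (1). If $Y$ contains $c_0$, then $Y^{**}/Y$ contains $\ell_\infty/c_0$. Suppose that $Y$ does not contain $c_0$. By Theorem \ref{opc0}, the quotient map induces a weakly compact operator from $X^{**}/X$ onto $Y^{**}/Y$. So $Y^{**}/Y$ is reflexive. Since $S^2$ contains $c_0$, part (2) also provides a control measure $\nu$. Let $D$ be its set of atoms. We show that $Y^{**}/Y$ is separable in the two special cases.

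Let $Z=\{0\}$. Then $\mu_f\ll\nu$ for every $f\in X^{**}$, and by (M2) all jumps of $f$ occur in $D$. So the pairs $(\mu_f,j(f))$ lie in a separable metric space. If $X^{**}/X$ were non-separable, we could find $\theta>0$ and $f_n\in X^{**}$ such that $(\mu_{f_n},j(f_n))$ converges and $\dist(f_n-f_{n+1},X)>\theta$. The sequence $(f_n-f_{n+1})$ is almost continuous with majorant $4\lim_n\mu_{f_n}$. This contradicts Proposition \ref{crit} for the identity of $X$.

Let $X=V$. By Proposition \ref{crit}, $q^{**}$ maps the continuous elements of $V_2$ into $Y$. By Lemma \ref{jump}, the surjection $V_2\to Y^{**}/Y$ therefore factors through $j$. By Proposition \ref{dual} the image of $V^D$ is dense, and $j(V^D)$ is separable.

In both cases $Y^{**}/Y$ is separable and reflexive, so $Y^*$ and $Y^{**}$ are separable. The decomposition $Y^{***}=Y^*\oplus(Y^{**}/Y)^*$ and its duals show, by induction, that all the duals of $Y$ are separable.
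\end{proof}

The same propositions give the counterpart for $V$ of the operator theorem of \cite{A}.

\begin{cor}\label{opS2}
For an operator $T:X\to V$ the following are equivalent.
\begin{enumerate}
\item[(i)] $T$ fixes a copy of $S^2$.
\item[(ii)] The set $\{\mu_{T^{**}f}:f\in X^{**}\}$ is non-separable.
\item[(iii)] The identity of $S^2$ factors through $T$.
\end{enumerate}
\end{cor}
\begin{proof}
Clearly (iii) implies (i). Proposition \ref{nec}, applied to the image of the copy, shows that (i) implies (ii).

Assume (ii). Let $x*y$ be equal to $x(2t)$ on $[0,\frac12]$ and to $x(1)+y(2t-1)$ on $[\frac12,1]$. This defines an isomorphism of $V\oplus V$ onto $V$. Put $X'=\{x*Tx:x\in X\}$ and $Z'=V*0$. For $g\in f*T^{**}f+Z'^{**}$, the restriction of $\mu_g$ to $(\frac12,1]$ is an affine copy of the restriction of $\mu_{T^{**}f}$ to $(0,1]$. So no measure controls $(X',Z')$.

The hypothesis of Proposition \ref{tree} holds for this pair and some $\kappa$. Otherwise, for each integer $k$ some probability $\nu_k$ violates it with $\kappa=k$. Proposition \ref{smooth}, applied to $\sum_k2^{-k}\nu_k$, gives a continuous $F\in X'^{**}$ with $N_{\nu_k}(F)>1$ for all $k$. This is a contradiction when $k\ge\|F\|$. So let $A'$ and $B'$ be given by Proposition \ref{tree}. Define $A$ and $B$ by $A'a=Aa*TAa$ and $By=B'(0*y)$. Then $BTA$ is the identity.
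\end{proof}

\section{Three examples.}

This section contains the proof of Theorem B. The first example comes from interpolation. The other two rest on an analysis of the atoms of the functionals on $V$.

\subsection{A non-separable second dual without $c_0$.}
\begin{proof}[Proof of Theorem B(1)]
Define $T:V\to c_0$ by $Tf=(f(I))_I$, where $I$ runs over the dyadic intervals. The operator $T^{**}$ is given by the same formula. Its range is non-separable, as the functions $\one_{(t,1]}$ show. It maps continuous functions into $c_0$. So by Lemma \ref{jump}, $\overline T$ factors through a Hilbert space and is weakly compact.

Following Davis, Figiel, Johnson and Pe\l czy\'nski \cite{DFJP}, let $Y_n$ be $c_0$ with the equivalent norm
\[\|y\|_n=\inf\{\|f\|+\|w\|_\infty:\ y=2^nTf+2^{-n}w,\ f\in V,\ w\in c_0\}.\]
Let $Y$ be the diagonal of $(\sum_nY_n)_{\ell_2}$, and let $\iota:Y\to c_0$ be the natural map. Each $Y_n$ is a quotient of $V\oplus_1c_0$. The space $c_0$ embeds into $V$ \cite{AMP}. So does $(\sum_nV)_{\ell_2}$: place each coordinate, followed by its mirror image, on its own interval and use (\ref{disj}). Hence $Y$ is isomorphic to a quotient of a subspace of $V$. Since $\|Tf\|_n\le2^{-n}\|f\|$, the operator $T$ factors through $Y$, and so $Y^{**}$ is non-separable.

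We have $\iota(B_Y)\subseteq2^{n+1}T(B_V)+2^{1-n}B_{c_0}$ for all $n$. Taking w$^*$-closures, we see that the image of the unit ball under $\overline\iota$ lies arbitrarily close to weakly compact sets. By Grothendieck's lemma $\overline\iota$ is weakly compact, and so $\iota$ fixes no copy of $c_0$.

Suppose that $(y_k)\subseteq Y$ is equivalent to the basis of $c_0$. Then $\|\iota y_k\|_\infty\to0$, and hence $\|y_k\|_n\to0$ for each $n$. A gliding hump argument gives a subsequence equivalent to the basis of $\ell_2$, which is absurd.
\end{proof}

\subsection{Subspaces with non-separable dual.}
For $\phi\in V^*$ put $k_\phi(s)=\phi(\one_{(s,1]})$. This function is right continuous, and $k_\phi(t^-)-k_\phi(t)=\phi(\one_{\{t\}})$ for $t\in(0,1)$. If this number is not zero, we call $t$ an \emph{atom} of $\phi$. In that case there are a rational open interval $J\subseteq(0,1)$ containing $t$, rationals $\alpha<\beta$ and a sign $\sigma$ such that, for $s\in J$,
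\begin{equation}\label{type}
\sigma k_\phi(s)>\beta\ \text{ if }s<t,\qquad\sigma k_\phi(s)<\alpha\ \text{ if }s\ge t .
\end{equation}
We call $(J,\alpha,\beta,\sigma)$ a \emph{type} of the atom. There are countably many types, and a functional has at most one atom of each type.

\begin{lem}\label{sep}
For countable $D$, the functionals whose atoms all lie in $D$ form a separable subspace of $V^*$.
\end{lem}
\begin{proof}
Let $E$ be the closed span of the functionals $\ev_t$, $t\in D\cup\{1\}$, and $f\mapsto\int_0^rf$, $r$ rational. If $f\in V_2$ annihilates $E$, then $f$ vanishes at its continuity points and on $D\cup\{0,1\}$. Its values are square summable. So by (\ref{disj}), $f$ is in the closed span of the functions $\one_{\{t\}}$, $t\in(0,1)\setminus D$. Every functional in question therefore annihilates $E^\perp$, and so belongs to $E$.
\end{proof}

\begin{proof}[Proof of Theorem B(2)]
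The example is modelled on the space $TF$ of \cite{AAK1}. Choose intervals $I_s=[a_s,b_s]\subseteq(0,1)$, $s\in2^{<\nn}$, whose lengths tend to zero, such that $I_{s0}$ and $I_{s1}$ are disjoint and lie in the interior of $I_s$. Put
\[K=\bigcap_n\bigcup_{|s|=n}I_s,\qquad L=K\cup\{0,1\}\cup\{a_s,b_s:s\in2^{<\nn}\}.\]
Let $X$ consist of all $f\in V$ which satisfy $f(a_s)=f(b_s)$ for all $s$ and are affine on the closure of each component of $[0,1]\setminus L$. For each $s$, $X$ contains a trapezoid of norm $\sqrt2$ which equals $1$ on $I_s$ and $0$ on $L\setminus I_s$. So the evaluations at the points of $K$ are uniformly separated in $X^*$, and $X^*$ is non-separable.

The defining conditions pass to $X^{**}$. The points of $L\setminus K$ are isolated in $L$, so every $f\in X^{**}$ is continuous off $K$. At the points of $K$, the equalities $f(a_s)=f(b_s)$ make the two one-sided limits agree. Thus
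\begin{equation}\label{nojump}
f(x^-)=f(x^+)\quad\text{for all }f\in X^{**}\text{ and }x\in(0,1).
\end{equation}

Suppose that $T:V\to X$ is an isomorphic embedding, and put $\phi_x=T^*\ev_x$. These functionals span a dense subspace of $V^*$, so they form a non-separable set. By Lemma \ref{sep} we can choose recursively points $(t_\xi,x_\xi)$, $\xi<\omega_1$, with distinct first and distinct second coordinates, such that $t_\xi$ is an atom of $\phi_{x_\xi}$. We may assume that all these atoms have the same type $(J,\alpha,\beta,\sigma)$.

By Lemma \ref{orth}, some $(t_\xi,x_\xi)$ is a limit of the other points from two opposite quadrants. Let $f=T^{**}\one_{(t_\xi,1]}\in X^{**}$. By (\ref{type}), $\sigma f(x_\zeta)>\beta$ if $t_\zeta>t_\xi$, and $\sigma f(x_\zeta)<\alpha$ if $t_\zeta<t_\xi$. So the one-sided limits of $f$ at $x_\xi$ differ, contrary to (\ref{nojump}).
\end{proof}

\begin{proof}[Proof of Theorem B(3)]
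Let $\Delta$ be the ternary Cantor set. Let $Pf$ agree with $f$ on $\Delta$ and be affine on the closure of each gap of $\Delta$. The quantity $v^2(Pf,\II)$ is a convex function of the endpoints which lie in a given closed gap. They can therefore be moved to the ends of the gap, keeping their order, without decreasing it. Hence $\|Pf\|\le\|f\|$. Since $P$ preserves Lipschitz functions, it is a norm one projection on $V$. Put $W=P(V)$.

For a gap $G$, let $u_G\in W$ be the norm one function which is $0$ to the left of $G$ and $1$ to the right of $G$. These functions show that the evaluations at the points of $\Delta$ are $1$-separated in $W^*$. So $W^*$ is non-separable.

Suppose that an operator $S:W\to V$ is onto. Put $T=SP$ and $\phi_x=T^*\ev_x$. As $T^*$ is an isomorphic embedding, the functionals $\phi_x$, $x\in[0,1]$, are uniformly separated. If $s$ lies in the gap $G$, then $P^{**}\one_{(s,1]}=u_G$. Hence $k_{\phi_x}(s)=(Su_G)(x)$ is a continuous function of $x$.

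Fix a type $(J,\alpha,\beta,\sigma)$, and let $E$ be the set of all $x$ for which $\phi_x$ has an atom $t(x)$ of this type. Suppose that $E$ is dense in a rational open interval $Q$, and let $s\in J\setminus\Delta$. By (\ref{type}) and continuity, the function $x\mapsto\sigma k_{\phi_x}(s)$ takes no value in $(\alpha,\beta)$ on $Q$. Since $Q$ is connected, either $t(x)>s$ for all $x\in E\cap Q$, or $t(x)\le s$ for all $x\in E\cap Q$. As $J\setminus\Delta$ is dense in $J$, it follows that $t(x)$ is constant on $E\cap Q$. Moreover, the part of $E$ outside all such intervals $Q$ is nowhere dense.

Let $D$ be the countable set of constants obtained from all types and all intervals $Q$. For $x$ outside a meager set, all the atoms of $\phi_x$ lie in $D$. By Baire's theorem and Lemma \ref{sep}, uncountably many $\phi_x$ lie in a separable subspace. This contradicts their uniform separation.
\end{proof}

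We do not know whether $W$ and $V_2^0$ are, up to isomorphism, the only complemented subspaces of $V_2^0$ with non-separable dual.

\begin{thebibliography}{AAK2}

\bibitem[A]{A} D. Apatsidis, \textit{Operators on the stopping time space}, arXiv:1503.07756 (2015).

\bibitem[AAK1]{AAK1} D. Apatsidis, S. A. Argyros and V. Kanellopoulos, \textit{On the subspaces of $JF$ and $JT$ with non-separable dual}, J. Funct. Anal. 254 (2008), 632--674.

\bibitem[AAK2]{AAK2} D. Apatsidis, S. A. Argyros and V. Kanellopoulos, \textit{Hausdorff measures and functions of bounded quadratic variation}, Trans. Amer. Math. Soc. 363 (2011), 4225--4262. Statements are numbered as in arXiv:0903.2809.

\bibitem[AGM]{AGM} S. A. Argyros, M. Gonz\'alez and P. Motakis, \textit{Embedding $\ell_2$ and $J$ into subspaces of $JT$ and $JT^*$}, arXiv:2603.17886 (2026).

\bibitem[AMP]{AMP} S. A. Argyros, A. Manoussakis and M. Petrakis, \textit{Function spaces not containing $\ell_1$}, Israel J. Math. 135 (2003), 29--81.

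\bibitem[B]{B} S. Buechler, \textit{James function spaces}, Ph.D. Thesis, University of Texas at Austin, 1994.

\bibitem[DFJP]{DFJP} W. J. Davis, T. Figiel, W. B. Johnson and A. Pe\l czy\'nski, \textit{Factoring weakly compact operators}, J. Funct. Anal. 17 (1974), 311--327.

\bibitem[J1]{J1} R. C. James, \textit{Uniformly non-square Banach spaces}, Ann. of Math. 80 (1964), 542--550.

\bibitem[J2]{J2} R. C. James, \textit{Weakly compact sets}, Trans. Amer. Math. Soc. 113 (1964), 129--140.

\bibitem[J3]{J3} R. C. James, \textit{A separable somewhat reflexive Banach space with nonseparable dual}, Bull. Amer. Math. Soc. 80 (1974), 738--743.

\bibitem[K]{K} S. V. Kisliakov, \textit{A remark on the space of functions of bounded $p$-variation}, Math. Nachr. 119 (1984), 137--140.

\bibitem[LS]{LS} J. Lindenstrauss and C. Stegall, \textit{Examples of separable spaces which do not contain $\ell_1$ and whose duals are non-separable}, Studia Math. 54 (1975), 81--105.

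\bibitem[LT]{LT} J. Lindenstrauss and L. Tzafriri, \textit{Classical Banach spaces I}, Springer, 1977.

\end{thebibliography}

\end{document}
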